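\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\irn}{\int_{\mathbb{R}^N}}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the existence of pinwheel solutions to Schrödinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Clapp and Pistoia on the existence of least energy pinwheel solutions to a competitive nonlinear Schrödinger system. The solution is found by maximizing a homogeneous functional of a single function. Compactness comes from averaging the Sobolev inequality over translates of a cutoff, and the energy estimate comes from Hölder's inequality. The argument also allows the potential to approach its limit at a faster rate.
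\end{abstract}

\section{Introduction}

We are concerned with the competitive Schrödinger system
\begin{equation} \label{eq:system}
\begin{cases}
-\Delta u_i+ V(x)u_i = |u_i|^{2p-2}u_i+\beta\sum\limits_{j\neq i}|u_j|^p|u_i|^{p-2}u_i, \\
u_i\in H^1(\rn),\qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
with $N\geq 4$, $\ell\geq 2$, $1<p<\frac{N}{N-2}$, $\beta<0$ and $V\in\mathcal{C}^0(\rn)$.

For the cubic system in low dimensions, solutions whose components are isometric copies of one another were found by Wei and Weth \cite{ww}, Peng and Wang \cite{pw}, and Pistoia and Vaira \cite{pv}. Clapp and Pistoia \cite{cp} named them \emph{pinwheel solutions} and proved that \eqref{eq:system} has one of least energy. Clapp, Saldaña, Soares and Vicente-Benítez \cite{cssv} adapted the method of \cite{cp} to other symmetries and potentials. Our purpose is to give a simpler proof of the existence theorem in \cite{cp}.

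Fix an integer $n\geq 1$. The hypotheses on the potential are the following.
\begin{itemize}
\item[$(V_1)$] $V(x)$ depends only on $|x|$.
\item[$(V_2)$] $\inf_{\rn}V>0$, and $V$ has a finite limit $V_\infty$ at infinity.
\item[$(V_3^n)$] For some $C_0,R_0>0$ and some $0<\lambda<2\min\{1,\,p\sin\frac{\pi}{\ell n}\}$,
$$V(x)\leq V_\infty-C_0\e^{-\lambda\sqrt{V_\infty}|x|}\qquad\text{whenever \ }|x|\geq R_0.$$
\end{itemize}
We write the points of $\rn$ as $(z,y)\in\cc\times\r^{N-2}$, we put
$$\langle u,v\rangle_V:=\irn(\nabla u\cdot\nabla v+V(x)uv),\qquad\|u\|_V^2:=\langle u,u\rangle_V,$$
and we denote by $\mathfrak{c}_\infty$ the ground state energy of the limit equation
\begin{equation} \label{eq:limit}
-\Delta u + V_\infty u = |u|^{2p-2}u,\qquad u\in H^1(\rn).
\end{equation}

\begin{theorem} \label{thm:existence}
If $(V_1)$, $(V_2)$ and $(V_3^n)$ hold, then \eqref{eq:system} has a solution $(u_1,\ldots,u_\ell)$, with $u_i\geq 0$ and $u_i\not\equiv 0$ for every $i$, such that
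\begin{equation} \label{eq:symmetries}
\begin{cases}
u_1(\e^{2\pi\ii/n}z,\theta y)=u_1(z,y), & \theta\in O(N-2), \\
u_{j+1}(z,y)=u_1(\e^{2\pi\ii j/\ell n}z,y), & j=1,\ldots,\ell-1.
\end{cases}
\end{equation}
It minimizes the energy among the nontrivial solutions with these symmetries, and
$$\frac{p-1}{2p}\|u_i\|_V^2<n\,\mathfrak{c}_\infty\qquad\text{for \ }i=1,\ldots,\ell.$$
\end{theorem}

For $\lambda<2\sin\frac{\pi}{\ell n}$ this is \cite[Theorem 1.1]{cp}. The range of $\lambda$ in $(V_3^n)$ contains that one, and it is strictly larger unless $\ell n=2$.

In \cite{cp} the sign condition is written as $u_i>0$. What the proof there gives is $u_i\geq 0$ and $u_i\not\equiv 0$, as above, and the condition has to be read in this way. Indeed, as $p<2$, the coupling term is sublinear in $u_i$, and pointwise positivity is false in general.

\begin{proposition} \label{prop:sign}
If $(V_2)$ holds, there exists $\beta_*<0$ such that, for $\beta<\beta_*$, every nonnegative solution to \eqref{eq:system} has a component that vanishes on some ball.
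\end{proposition}

This phenomenon is known. Guo and Zhang \cite{gz} constructed solutions with such dead cores, and Tavares, Verzini and Yu \cite{tvy} showed that they appear in uniformly bounded, nonvanishing families of solutions when the competition is strong. We include Proposition \ref{prop:sign} only to justify our reading of the sign condition. It plays no role in the proof of Theorem \ref{thm:existence}.

Like the proofs in \cite{cp,cssv}, ours consists of a compactness statement and a strict energy inequality. The simplification is in both parts.

In \cite{cp,cssv} compactness is derived from a description of the minimizing sequences on a Nehari manifold. This involves Ekeland's principle, Lions' vanishing lemma, a case analysis of the concentration points, the passage to a limit system, the subtraction of the escaping profiles one at a time, and the uniqueness of the ground state. We replace all of this with one inequality: along symmetric sequences that converge weakly to zero, the Sobolev constant improves by the factor $n^{1-1/p}$ (Lemma \ref{lem:infinity}). Outside a large ball the coupling term is discarded, thanks to its sign, so the Brezis--Lieb lemma is not needed either.

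For the energy inequality one tests with a sum of $n$ translates of the ground state. In \cite{cp} they are truncated at a carefully chosen radius, and in \cite{cssv} their interactions are finely estimated. Neither is necessary here. By Hölder's inequality, the Sobolev quotient of such a sum never exceeds the improved constant, wherever the centers are (Lemma \ref{lem:sum}). After that, crude bounds suffice. On the other hand, we do not recover two by-products of \cite{cp} that are not part of Theorem \ref{thm:existence}: the shape of noncompact minimizing sequences, and an energy gap that is uniform as $\beta\to-\infty$.

The tools that we combine have classical origins. Averaging over the translates of a cutoff is an idea of Lieb \cite{lieb}. Dietze and Nam \cite{dn} use it to simplify concentration-compactness for the critical Sobolev inequality. Lemma \ref{lem:average} is the inequality behind Lions' vanishing lemma \cite{l1}, with an asymptotically sharp constant. The role of the size of the orbits in compactness thresholds is also due to Lions \cite{l2}. The convexity argument that closes Section \ref{sec:sequences} is the one in \cite{brl,bn}. Lemma \ref{lem:sum} is a subcritical analog of an estimate of Bahri and Coron \cite{bc} for sums of bubbles.

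Section \ref{sec:setting} reduces the problem to a maximization, Section \ref{sec:sequences} deals with compactness, and Section \ref{sec:existence} completes the proof of Theorem \ref{thm:existence}. Proposition \ref{prop:sign} is proved in the appendix.

\section{The scalar variational setting} \label{sec:setting}

Replacing $u_i(x)$ by $V_\infty^{-1/(2p-2)}u_i(x/\sqrt{V_\infty})$ and $V(x)$ by $V_\infty^{-1}V(x/\sqrt{V_\infty})$ preserves the system, the symmetries and the hypotheses, and it multiplies $\|u_i\|_V^2$ and $\mathfrak{c}_\infty$ by the same factor. So we assume that $V_\infty=1$. We write $\|\cdot\|$ for the standard norm of $H^1(\rn)$, which is equivalent to $\|\cdot\|_V$, and $|\cdot|_q$ for the norm of $L^q(\rn)$. The ball of radius $r$ centered at $\xi$ is $B_r(\xi)$, and $B_r:=B_r(0)$.

Let $S>0$ be the best constant in the Sobolev inequality
\begin{equation} \label{eq:sobolev}
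S|u|_{2p}^2\leq\|u\|^2,\qquad u\in H^1(\rn).
\end{equation}
We use two classical facts about the limit equation; see \cite{bl,gnn} and \cite[Chapter 1]{w}. Equality in \eqref{eq:sobolev} is attained at a positive radial solution $\omega$ to \eqref{eq:limit}, which is a ground state, and
\begin{equation} \label{eq:decay}
\omega(x)\leq C\e^{-|x|}\qquad\text{for all \ }x\in\rn.
\end{equation}
Thus, with $A:=\|\omega\|^2=|\omega|_{2p}^{2p}$, we have $S=A^{1-1/p}$ and $\mathfrak{c}_\infty=\frac{p-1}{2p}A$. Define
$$S_n:=n^{1-1/p}S=(nA)^{1-1/p}.$$

Let $\rho(z,y):=(\e^{2\pi\ii/\ell n}z,y)$. Let $G$ be the compact group generated by $\rho^\ell$ and the maps $(z,y)\mapsto(z,\theta y)$ with $\theta\in O(N-2)$, and let $X$ be the closed subspace of $G$-invariant functions in $H^1(\rn)$. The $\ell$-tuples satisfying \eqref{eq:symmetries} are exactly those of the form $(u,u\circ\rho,\ldots,u\circ\rho^{\ell-1})$ with $u\in X$. As $V$ is radial and $u\circ\rho^\ell=u$, the $i$-th equation in \eqref{eq:system} for such a tuple is the first one composed with $\rho^{i-1}$. So the tuple solves \eqref{eq:system} if and only if
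\begin{equation} \label{eq:scalar}
-\Delta u+V(x)u=f(u):=|u|^{2p-2}u+\beta\sum_{j=1}^{\ell-1}|u\circ\rho^j|^p|u|^{p-2}u.
\end{equation}
Its energy is $\ell\big(\frac12\|u\|_V^2-\frac{1}{2p}F(u)\big)$, where
$$F(u):=\irn f(u)u=\irn|u|^{2p}+\beta\sum_{j=1}^{\ell-1}\irn|u\circ\rho^j|^p|u|^p.$$
The functional $F$ is of class $\mathcal{C}^1$ on $X$. After a change of variables, the derivative of the $j$-th coupling integral in the direction $\vp\in X$ is
$$p\irn\big(|u\circ\rho^j|^p+|u\circ\rho^{\ell-j}|^p\big)|u|^{p-2}u\vp.$$
Hence $F'(u)\vp=2p\irn f(u)\vp$. Set
$$M:=\sup\{F(u):u\in X,\ \|u\|_V=1\}.$$
This number is finite because $F(u)\leq|u|_{2p}^{2p}$ and, by homogeneity,
\begin{equation} \label{eq:M}
F(u)\leq M\|u\|_V^{2p}\qquad\text{for all \ }u\in X.
\end{equation}

\begin{proposition} \label{prop:reduction}
If $M$ is positive and attained, then \eqref{eq:system} has a nonnegative solution satisfying \eqref{eq:symmetries} with $\|u_i\|_V^2=M^{-1/(p-1)}$ for every $i$. No nontrivial solution satisfying \eqref{eq:symmetries} has smaller energy.
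\end{proposition}

\begin{proof}
Let $v$ be a maximizer. Then so is $|v|$, and we take $v\geq 0$. By the Lagrange multiplier rule,
$$\irn f(v)\vp=M\langle v,\vp\rangle_V\qquad\text{for all \ }\vp\in X,$$
the multiplier being identified by taking $\vp=v$. Since $\rho$ commutes with $G$, the function $f(v)$ is $G$-invariant, as are $v$ and $V$. So neither side changes when a function $\vp\in H^1(\rn)$ is replaced by its average over $G$, and the identity holds for all $\vp\in H^1(\rn)$. Therefore $u:=M^{-1/(2p-2)}v$ solves \eqref{eq:scalar}, and $\|u\|_V^2=M^{-1/(p-1)}$.

Any nontrivial solution $\tilde u\in X$ to \eqref{eq:scalar} satisfies $\|\tilde u\|_V^2=F(\tilde u)$. So the energy of its tuple is $\ell\,\frac{p-1}{2p}\|\tilde u\|_V^2$, and $\|\tilde u\|_V^2\geq M^{-1/(p-1)}$ by \eqref{eq:M}.
\end{proof}

\section{The behavior of maximizing sequences} \label{sec:sequences}

For $r>1$ and $v\in H^1(\rn)$ let
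$$Q_r(v):=\sup_{\xi\in\rn}\int_{B_r(\xi)}|v|^{2p}\qquad\text{and}\qquad K_r:=2\Big(\frac{r}{r-1}\Big)^N-1.$$
Note that $K_r\to 1$ as $r\to\infty$.

\begin{lemma} \label{lem:average}
$S|v|_{2p}^{2p}\leq K_r\,Q_r(v)^{1-1/p}\,\|v\|^2$ \ for all $v\in H^1(\rn)$ and $r>1$.
\end{lemma}

\begin{proof}
Let $\chi(x):=\min\{1,(r-|x|)^+\}$ and $\chi_\xi:=\chi(\,\cdot\,-\xi)$. Since $|\chi_\xi v|_{2p}^{2p}\leq Q_r(v)$, inequality \eqref{eq:sobolev} gives
\begin{equation} \label{eq:local}
S|\chi_\xi v|_{2p}^{2p}\leq Q_r(v)^{1-1/p}\,\|\chi_\xi v\|^2,
\end{equation}
where
$$\|\chi_\xi v\|^2=\irn\Big(\chi_\xi^2(|\nabla v|^2+v^2)+|\nabla\chi_\xi|^2v^2+v\nabla v\cdot\nabla(\chi_\xi^2)\Big).$$
We integrate \eqref{eq:local} over $\xi\in\rn$ and use Fubini's theorem. The last term drops out because $\irn\nabla(\chi^2)=0$, and we obtain
$$S|\chi|_{2p}^{2p}\,|v|_{2p}^{2p}\leq Q_r(v)^{1-1/p}\big(|\chi|_2^2+|\nabla\chi|_2^2\big)\|v\|^2.$$
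Finally, $|\chi|_{2p}^{2p}\geq|B_{r-1}|$, \ $|\chi|_2^2\leq|B_r|$ \ and \ $|\nabla\chi|_2^2=|B_r|-|B_{r-1}|$.
\end{proof}

\begin{lemma} \label{lem:infinity}
If $v_k\rh 0$ weakly in $X$, then
$$S_n\limsup_{k\to\infty}|v_k|_{2p}^2\leq\limsup_{k\to\infty}\|v_k\|_V^2.$$
\end{lemma}

\begin{proof}
Fix $r>1$. We claim that
\begin{equation} \label{eq:orbit}
Q_r(v)\leq\frac1n|v|_{2p}^{2p}+\int_{B_{(n+1)r}}|v|^{2p}\qquad\text{for all \ }v\in X.
\end{equation}
This is obvious if $n=1$, so let $n\geq 2$ and $\xi=(z,y)$. If $|\xi|\leq nr$, then $B_r(\xi)\subset B_{(n+1)r}$. Suppose that $|\xi|>nr$. As $N\geq 4$, some two-dimensional subspace of $\R^{N-2}$ contains $y$. Rotating $z$ in $\cc$ and $y$ in that subspace by the same angle $2\pi j/n$, $j=0,\ldots,n-1$, we get $n$ points in the $G$-orbit of $\xi$ whose mutual distances are at least $2|\xi|\sin\frac{\pi}{n}\geq\frac{4}{n}|\xi|>2r$. The balls of radius $r$ around them are disjoint, and $|v|^{2p}$ has the same integral over each of them. This proves \eqref{eq:orbit}.

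Let $a:=\limsup|v_k|_{2p}$ and $b:=\limsup\|v_k\|_V^2$. By Rellich's theorem, $v_k\to 0$ in $L^{2p}_{\mathrm{loc}}(\rn)$ and in $L^2_{\mathrm{loc}}(\rn)$. So \eqref{eq:orbit} yields $\limsup Q_r(v_k)\leq a^{2p}/n$ and, as $V\to 1$ at infinity, $\|v_k\|^2=\|v_k\|_V^2+o(1)$. Lemma \ref{lem:average} now gives
$$Sa^{2p}\leq K_r\,(a^{2p}/n)^{1-1/p}\,b.$$
Letting $r\to\infty$ we conclude that $S_na^2\leq b$.
\end{proof}

\begin{theorem} \label{thm:compactness}
If $M>S_n^{-p}$, then $M$ is attained.
\end{theorem}

\begin{proof}
Take $v_k\in X$ with $\|v_k\|_V=1$ and $F(v_k)\to M$. Along a subsequence, $v_k\rh v$ weakly in $X$. Set $t:=\|v\|_V^2\in[0,1]$, so that $\|v_k-v\|_V^2\to 1-t$. For each $r>0$, using $\beta<0$ outside $B_r$ we have
$$F(v_k)\leq\int_{B_r}f(v_k)v_k+\Big(|v_k-v|_{2p}+\|v\|_{L^{2p}(\rn\smallsetminus B_r)}\Big)^{2p}.$$
Since $v_k\to v$ in $L^{2p}(B_r)$ and $\rho(B_r)=B_r$, the first term tends to $\int_{B_r}f(v)v$. We let $k\to\infty$ and then $r\to\infty$. By \eqref{eq:M} and Lemma \ref{lem:infinity},
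\begin{align*}
M&\leq F(v)+\limsup_{k\to\infty}|v_k-v|_{2p}^{2p}\\
&\leq Mt^p+S_n^{-p}(1-t)^p\leq Mt+S_n^{-p}(1-t).
\end{align*}
As $M>S_n^{-p}$, this forces $t=1$. Hence $v_k\to v$ strongly in $X$, and $v$ is a maximizer.
\end{proof}

\section{Existence of a pinwheel solution} \label{sec:existence}

It remains to show that $M>S_n^{-p}$.

\begin{lemma} \label{lem:sum}
Let $\omega_1,\ldots,\omega_n$ be any translates of $\omega$, and let $w:=\omega_1+\cdots+\omega_n$. Then $\|w\|^2\leq S_n|w|_{2p}^2$.
\end{lemma}

\begin{proof}
Set $h:=\sum_j\omega_j^{2p}$. Then $\irn h=nA$ and $\omega_j^{2p-2}\leq h^{1-1/p}$ for each $j$. Testing the equation $-\Delta w+w=\sum_j\omega_j^{2p-1}$ with $w$ and applying Hölder's inequality, we get
\[
\|w\|^2=\irn w\sum_{j=1}^n\omega_j^{2p-1}\leq\irn h^{1-1/p}w^2\leq(nA)^{1-1/p}|w|_{2p}^2.\qedhere
\]
\end{proof}

\begin{lemma} \label{lem:strict}
$M>S_n^{-p}$.
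\end{lemma}

\begin{proof}
For $R\geq R_0+1$ let $\xi_j:=(R\e^{2\pi\ii j/n},0)$ and
$$w:=\sum_{j=1}^n\omega(\,\cdot\,-\xi_j).$$
Since $\omega$ is radial and $G$ permutes the points $\xi_j$, we have $w\in X$. Below, $c$ and $C$ are positive constants that do not depend on $R$.

By \eqref{eq:decay}, $w\leq C\e^{-R}$ in $B_{R_0}$. By $(V_3^n)$, the function $V-1$ is negative outside $B_{R_0}$, and it is at most $-C_0\e^{-\lambda(R+1)}$ in $B_1(\xi_1)$. As $\lambda<2$, for large $R$ we get
\begin{equation} \label{eq:potential}
\irn(V-1)w^2\leq C\e^{-2R}-C_0\e^{-\lambda(R+1)}\int_{B_1}\omega^2\leq-c\,\e^{-\lambda R}.
\end{equation}

Set $d:=2\sin\frac{\pi}{\ell n}$. As $\lambda<pd$, we may fix $\kappa\in(\lambda/d,\,p)$. For $i=1,\ldots,\ell-1$, the product $(w\circ\rho^i)\,w$ is a sum of $n^2$ terms $\omega(\,\cdot\,-\xi)\,\omega(\,\cdot\,-\eta)$, where $\xi$ and $\eta$ are two different points of the form $(R\e^{2\pi\ii m/\ell n},0)$, $m\in\mathbb{Z}$. Thus $|x-\xi|+|x-\eta|\geq dR$ for all $x$, and \eqref{eq:decay} gives
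$$\irn\omega^p(x-\xi)\,\omega^p(x-\eta)\,\mathrm{d}x\leq C\e^{-\kappa dR}\irn\e^{-(p-\kappa)|x-\xi|}\,\mathrm{d}x=o(\e^{-\lambda R})$$
as $R\to\infty$. By Minkowski's inequality, the coupling integrals in $F(w)$ are $o(\e^{-\lambda R})$, that is, $F(w)=|w|_{2p}^{2p}+o(\e^{-\lambda R})$. Since $|w|_{2p}^{2p}\geq A>0$, it follows that $F(w)>0$ for large $R$ and
\begin{equation} \label{eq:coupling}
|w|_{2p}^2=F(w)^{1/p}+o(\e^{-\lambda R}).
\end{equation}

From Lemma \ref{lem:sum}, \eqref{eq:potential} and \eqref{eq:coupling} we obtain, for large $R$,
$$\|w\|_V^2=\|w\|^2+\irn(V-1)w^2\leq S_n|w|_{2p}^2-c\,\e^{-\lambda R}<S_nF(w)^{1/p}.$$
Therefore $M\geq F(w)/\|w\|_V^{2p}>S_n^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Lemma \ref{lem:strict} and Theorem \ref{thm:compactness}, $M$ is positive and attained. Proposition \ref{prop:reduction} provides a least energy solution satisfying \eqref{eq:symmetries} whose components are nonnegative and nontrivial, and
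\[
\frac{p-1}{2p}\|u_i\|_V^2=\frac{p-1}{2p}M^{-\frac{1}{p-1}}<\frac{p-1}{2p}S_n^{\frac{p}{p-1}}=\frac{p-1}{2p}\,nA=n\,\mathfrak{c}_\infty.\qedhere
\]
\end{proof}

\appendix

\section{The sign of the components}

We rescale at a maximum point and then use the standard barrier for dead cores. Recall that $1<p<2$.

\begin{proof}[Proof of Proposition \ref{prop:sign}]
If the statement is false, there are $\beta_k\to-\infty$ and nonnegative solutions $(u_{k,1},\ldots,u_{k,\ell})$ to \eqref{eq:system} with $\beta=\beta_k$, none of whose components vanishes on a ball. By standard regularity for subcritical problems, the components are of class $\mathcal{C}^1$ and tend to $0$ at infinity. Let $m_k$ be the largest value taken by any of the $u_{k,i}$. After relabeling, $m_k=u_{k,1}(x_k)$ for some $x_k\in\rn$. Testing the first equation with $u_{k,1}$ gives
$$(\inf V)\,|u_{k,1}|_2^2\leq|u_{k,1}|_{2p}^{2p}\leq m_k^{2p-2}|u_{k,1}|_2^2,$$
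so $m_k^{2p-2}\geq\inf V>0$. Set $\varepsilon_k:=|\beta_k|^{-1/2}m_k^{1-p}$. The functions $U_{k,i}(x):=m_k^{-1}u_{k,i}(x_k+\varepsilon_kx)$ take values in $[0,1]$ and satisfy
\begin{equation} \label{eq:blowup}
\Delta U_{k,i}=U_{k,i}^{p-1}\Big(\sum_{j\neq i}U_{k,j}^p+E_{k,i}\Big),
\end{equation}
where $E_{k,i}:=|\beta_k|^{-1}\big(m_k^{2-2p}V(x_k+\varepsilon_kx)\,U_{k,i}^{2-p}-U_{k,i}^p\big)\to 0$ uniformly in $\rn$.

By interior gradient estimates, a subsequence of $(U_{k,i})$ converges locally uniformly to a function $U_i$, and $\Delta U_i=U_i^{p-1}\sum_{j\neq i}U_j^p$. The function $U_1$ is subharmonic and attains its maximum value $1$ at the origin. Hence $U_1\equiv 1$, and its equation shows that $U_2\equiv 0$.

Let $s:=\frac{2}{2-p}$ and define $\delta>0$ by $\delta^{2-p}s(s+N-2)=\frac12$. By \eqref{eq:blowup}, for large $k$ the function $U:=U_{k,2}$ satisfies
$$\Delta U\geq\tfrac12U^{p-1}\qquad\text{and}\qquad U\leq\delta\qquad\text{in \ }B_2.$$
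Given $\xi\in B_1$, the function $\psi(x):=\delta|x-\xi|^s$ solves $\Delta\psi=\frac12\psi^{p-1}$, and $\psi\geq U$ on $\partial B_1(\xi)$. Testing with $(U-\psi)^+$ we get
$$\int_{B_1(\xi)}|\nabla(U-\psi)^+|^2\leq-\frac12\int_{B_1(\xi)}(U^{p-1}-\psi^{p-1})(U-\psi)^+\leq 0.$$
So $U\leq\psi$ in $B_1(\xi)$ and, in particular, $U(\xi)=0$. Thus $U_{k,2}$ vanishes on $B_1$, which is a contradiction.
\end{proof}

\end{document}
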